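# Single-Photon Quantum Key Distribution beyond the Square-Root Loss Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without decoy states, BB84 with a sub-Poissonian light source has so far required a channel transmission $T$ of at least the order $\sqrt{g^{(2)}(0)\,p_{\rm dc}}$, where $p_{\rm dc}$ is the dark count probability. Temporal filtering improves the prefactor. In this work, we prove that two-way postprocessing removes this limit if the receiver's dark counts are calibrated, whereas one-way postprocessing cannot. The key rate continues as $T^4/[g^{(2)}(0)^2p_{\rm dc}]$, which is the optimal order. The true cutoff is proportional to the product of the dark count probability and the optical error ratio, and its order does not depend on source brightness or purity. For receivers whose dark counts are left to the eavesdropper, we replace the acceptance time window by arrival-time-dependent weights and add a vacuum test. For ideal optics and rare dark counts, this tolerates 6.9 dB more loss than any postprocessing in the conventional model and 3.0 dB more than any one-way scheme, and it is within 1.5 dB of the optimum. All key rates are asymptotic and hold against coherent attacks.

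## Introduction

The range of quantum key distribution (QKD) with realistic single-photon sources is set by two competing imperfections. Multi-photon pulses invite photon number splitting and call for a dim source, while dark counts call for a bright one [1]. Balancing the two gives a minimum transmission of order $\sqrt{g^{(2)}(0)p_{\rm dc}}$ [2]. Kupko et al. improved this balance by optimizing the receiver's acceptance time window, and reported an increase in tolerable loss from 28.28 dB to 35.15 dB for a quantum dot testbed [3]. Later work brought finite-key analyses, brighter sources and refined device models [4].

Three further tools are known. Decoy states suppress the multi-photon penalty, but need additional modulation or monitoring of the source [5,6]. Privacy amplification can be reduced by crediting vacuum emissions [7] or calibrated dark counts [8,9]. Finally, two-way advantage distillation [10,11] postpones the cutoff caused by dark counts [12,13]. For ideal qubits, its threshold of 20% in the quantum bit error ratio (QBER) was recently proved optimal [14,15]. That theorem does not settle the range of a dim source, where most errors occur in rounds in which no photon was sent.

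In this work, we determine this range up to constant factors. We first show that iterated parity checks with a calibrated receiver break the square-root law. We then introduce a temporal weighting that extends the range further, and that also helps when the detectors' noise is not trusted. Finally, we construct attacks that bound every temporal filter and every classical postprocessing, and we evaluate the bounds for the parameters of Ref. [3].

## Results

### QKD model

Alice emits independent pulses without coherence between photon numbers. All photons of a pulse carry the same BB84 polarization, and nothing else depends on her choice. She knows only $g=g^{(2)}(0)$ and the mean photon number, which she can attenuate to any fixed $\mu\le\mu_0\le1$. The multi-photon probability is then at most $p_{\rm m}=g\mu^2/2$ [2].

Bob receives either vacuum or one qubit in one of finitely many time bins $j$, and measures in a uniformly random basis. The eavesdropper Eve controls the arrival times and all loss, including detector inefficiency. Bases, clicks and time bins are announced. The bits $x,y=\pm1$ of Alice and Bob are then processed classically over an authenticated channel, with no other preshared secret.

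Let $F_j$ be the fraction of the pulse in bin $j$, and $d_j>0$ the dark count probability in that bin, with $\sum_jd_j=p_{\rm dc}$. Let $q$ be the error ratio due to optical imperfections. For matching bases, the observed statistics are

$$s_j=\mu TF_j,\qquad c_j=s_j+(1-\mu T)d_j,\qquad \sigma_j=(1-2q)s_j. \tag{1}$$

Here $s_j$ is the signal probability, $c_j$ the click probability, and $\sigma_j$ the probability of $x=y$ minus that of $x\ne y$. We call such probabilities per pulse *weights*. Throughout, $q<1/6$, $T\le1/4$ and $g\mu_0\le1/2$.

We distinguish three scenarios.

- **U (unknown noise).** All noise is attributed to Eve, as in Refs. [2,3].
- **V (vacuum test).** Eve still controls the dark counts. Alice leaves a small random subset of pulses empty, announces it afterwards, and thereby measures $d_j$.
- **C (calibrated receiver).** If no photon is detected, a dark click with random basis and bit occurs in bin $j$ with known probability $d_j$. Eve can neither influence nor read it [8].

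The scenarios enter through two quantities. The error weight $\varepsilon_j$ must be ascribed to attacks on qubits. The weight $\nu_j$ bounds the noise clicks in which Eve may know one party's bit.

| Scenario | $\varepsilon_j$ | $\nu_j$ | Exposed bit |
|---|---|---|---|
| U | $qs_j+(1-\mu T)d_j/2$ | $0$ | none |
| V | $qs_j+\mu(1-T)d_j/2$ | $(1-\mu)d_j$ | Bob's |
| C | $qs_j$ | $\mu d_j$ | Alice's |

We write $m$ for an upper bound on the total weight of clicks that Eve generates from multi-photon pulses. Without decoy states, $m=p_{\rm m}$. The asymptotic secret key per pulse is denoted $S$. All results are proved in Methods.

### Key distillation below the square-root limit

Alice and Bob select an acceptance window and pair up their sifted bits within each basis. They compare the parity of each pair and keep one bit if the parities agree. After $k$ repetitions on the survivors, each remaining bit represents $b=2^k$ clicks. This is the bit-pair iteration of Refs. [10,11,16], which is known to be efficient for weak classical correlations [16].

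Symbols without an index denote sums over the window. We set $p_\pm=(c\pm\sigma)/2$ and $e_b=p_-^b/(p_+^b+p_-^b)$.

**Result 1.** *Let $L=m+4\varepsilon+\nu/2<p_+$. Then*

$$S\ge Y_b\left[\frac{(p_+-L)^b}{2\ln2\,(p_+^b+p_-^b)}-h(e_b)\right],\qquad Y_b=\frac c2\prod_{i=0}^{k-1}\frac{e_{2^i}^2+(1-e_{2^i})^2}{2}, \tag{2}$$

*where $h$ is the binary entropy. If $L\le\theta\sigma$ with $0<\theta<1$, a suitable $b$ gives $S\ge C_\theta\,\sigma^2/c$, where $C_\theta>0$ depends only on $\theta$.*

In scenario C, dark counts enter $L$ only through $\mu d/2$. A dark click that coincides with an empty pulse creates errors but tells Eve nothing. Alice can therefore attenuate until multi-photon pulses are harmless, even though the QBER approaches 50%.

Our counting is closest to that of Krawec [13], who credited entropy to blocks mixing vacuum and single-photon rounds in decoy-state BB84. We credit such blocks only in scenario C, because Eve can read them if she knows Bob's outcomes in the vacuum rounds.

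Together with Result 3 below, Result 1 fixes the rate-loss dependence in scenario C without decoy states. For $T\ge2p_{\rm dc}/(1-6q)$, the best rate over all $\mu$ and all postprocessing is

$$S=\Theta\!\left(\frac{s_*^2}{s_*+p_{\rm dc}}\right),\qquad s_*=T\min\{\mu_0,T/g\}. \tag{3}$$

The constants depend only on $q$ and on the shapes $F_j$ and $d_j/p_{\rm dc}$. The familiar regimes $S\propto T$ and $S\propto T^2$ are thus followed by a regime $S\propto T^4/(g^2p_{\rm dc})$, which begins where the conventional rate drops to zero.

Result 1 also applies with decoy states. Suppose they certify the multi-photon contribution of the undisturbed channel, which is at most $g\mu s$, and that $g\mu_0<1-6q$. A rate of the order (3) is then achieved with $s_*=\mu_0T$, again down to $T$ of order $p_{\rm dc}$.

### Performance optimization via temporal weighting

An acceptance window counts each click either fully or not at all, and treats both parties alike. We instead assign numbers $\alpha_j,\gamma_j\in[0,1]$ to each bin and process blocks of $b$ sifted clicks as follows.

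1. Alice and Bob independently draw random bits $K_A,K_B=\pm1$.
2. For each click, in bin $j$, Alice announces $K_Ax$, flipped with probability $(1-\alpha_j)/2$. Bob announces $K_By$, flipped with probability $(1-\gamma_j)/2$.
3. They keep $(K_A,K_B)$ if all $b$ pairs of announcements agree.

Error correction and privacy amplification follow. The procedure combines local randomization [17] with a block postselection of the kind studied for classical sources by Gohari, Günlü and Kramer [18]. In scenario V we choose, for small $\delta$,

$$\gamma_j=\frac{2\sigma_j}{4\sigma_j+\nu_j}\,\delta,\qquad \alpha_j=\delta-\gamma_j . \tag{4}$$

In scenario C the two parties exchange roles. For weak signals, the party whose bit is exposed thus uses a matched filter, proportional to the signal-to-noise ratio. Because $\alpha_j+\gamma_j$ is constant, the bound below does not depend on how Eve distributes multi-photon pulses in time.

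**Result 2.** *Temporal weighting gives $S>0$ whenever*

$$\sum_j\left[\frac{\sigma_j^2}{\sigma_j+\nu_j/4}-8\varepsilon_j\right]_+>m, \tag{5}$$

*where $[u]_+=\max\{u,0\}$.*

### Limits of classical postprocessing

For the impossibility results we take a source that emits at most two photons. It has $P_2=p_{\rm m}$ and $P_1=\mu(1-g\mu)$, and is compatible with everything Alice knows. If only some bins are used for the key, the sums below run over those bins.

**Result 3.** *Let $\nu_j'=\nu_j$ in scenario V and $\nu_j'=(1-T-g\mu/2)\nu_j$ in scenario C. No classical postprocessing yields a secret key if*

$$\sum_j\left[\min\left\{\sigma_j,\frac{8\sigma_j^2}{\nu_j'}\right\}-2qs_j\right]_+\le p_{\rm m}. \tag{6}$$

In scenario C with $q<1/10$, Results 2 and 3 enclose the minimum transmission:

$$\frac{q\,d_*}{4+2q\,d_*}\le T_{\min}\le\frac{2q\,d_*}{(1-2q)(1-10q)},\qquad d_*=\min_j\frac{d_j}{F_j}. \tag{7}$$

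Neither $g$ nor $\mu_0$ appears. For a constant dark count rate, $d_*$ is at least that rate divided by the peak of the arrival time density. For $q>0$, ever narrower windows therefore cannot extend the range indefinitely.

To compare with earlier methods, we bound what they could achieve under any security proof. Define $1/d_{\rm eff}=\sum_jF_j^2/[(1-\mu T)d_j]$.

**Result 4.** *A positive key rate requires $T^2>\kappa\,g\,d_{\rm eff}$, where*

- *(a) $\kappa=3$ for any postprocessing in scenario U;*
- *(b) $\kappa=1$ in scenario V for repetition blocks of length $b\ge2$ from one window, followed by one-way postprocessing without further use of the time tags;*
- *(c) $\kappa=1/2$ in scenarios V and C for any one-way postprocessing after sifting, in either direction.*

Parts (a) and (c) show that neither two-way communication nor calibration breaks the square-root law alone.

In scenario V the law persists with a smaller constant. For $q=0$ and $p_{\rm dc}\to0$, Results 2 and 3 give

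$$\frac1{16}-o(1)\le\frac{T_{\min}^2}{g\,d_{\rm eff}}\le\frac18+o(1). \tag{8}$$

Temporal weighting therefore exceeds the limits (a), (b) and (c) by 6.9 dB, 4.5 dB and 3.0 dB, respectively. No postprocessing can add more than another 1.5 dB.

### Application to a quantum dot testbed

We take $g=0.089$, $\mu_0=0.0043$ and $q=0.48\%$ from Ref. [3], assuming the same $q$ for all four states. Its 1 ns window, with $F=0.55$ and $d=9.76\times10^{-8}$, is treated as a single bin. All entries below refer to the clicks in this bin, and attenuation by Alice is allowed.

| Setting | Postprocessing | Loss proved tolerable | Upper limit |
|---|---|---|---|
| U | any | | 35.4 dB |
| V | repetition blocks | | 37.8 dB |
| V or C | any one-way | | 39.3 dB |
| V | Result 2 (limit: any) | **41.0 dB** | 43.8 dB |
| Decoy states, dark counts credited | one-way formulas [5,7,8] | | 57.5 dB |
| C | Result 1 | **70.3 dB** | |
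| C | Result 2 (limit: any) | **87.4 dB** | 96.8 dB |

At the 35.15 dB reported in Ref. [3], the signal probability in the window is $7.2\times10^{-7}$ at full brightness. This is below $p_{\rm m}=8.2\times10^{-7}$. By Result 3, a key at that loss already requires attenuation or gating on Alice's side.

## Discussion

We have shown that the square-root loss limit of single-photon BB84 disappears when dark count calibration is combined with two-way postprocessing. The resulting rate-loss dependence and cutoff are optimal in order, and need no decoy states. Without calibration, temporal weighting goes beyond every one-way scheme. It also beats repetition blocks, which attain the optimal threshold for ideal qubits [14,15].

The rates in the new regime are small. For the parameters above, Eq. (2) gives about $8\times10^{-11}$ bits per pulse at 40 dB, where the QBER is 43%. Result 2 establishes only positivity, since its acceptance probability falls exponentially with the block length. The largest losses in the table are thus limits of principle and not operating points.

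Scenario C is a stronger assumption than that of Ref. [3]. Any part of the dark count rate that cannot be guaranteed, as well as stray light from the channel, must be counted in $\varepsilon_j$. We have not treated finite keys or detection efficiency mismatch. Our impossibility results do not cover decoy intensities or undisclosed bases. The factor of two in Eq. (8) and the factor of about eight in Eq. (7) remain open.

## Methods

### Security framework

We replace each multi-photon pulse by a classical record of its basis and bit, from which Eve could prepare the pulse [19]. All signals are then finite dimensional, and a public random permutation makes the protocols permutation invariant.

For such protocols on $N$ signals, the postselection technique turns $\epsilon$-security against collective attacks into $\mathrm{poly}(N)\sqrt\epsilon$-security against coherent attacks, at a cost of $O(\log(N/\epsilon))$ key bits [20]. The asymptotic rates therefore coincide. Against collective attacks, each retained pair yields $H(K_A|E)-H(K_A|K_B)$ secret bits, where $E$ includes all announcements [21]. Our bounds are continuous in the statistics (1), which are estimated from a vanishing fraction of rounds.

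We sort the clicks into four classes and reveal the class to Eve, which can only lower $H(K_A|E)$.

1. *Tagged rounds* are clicks that Eve generates from multi-photon pulses. They have weights $m_j$ with $\sum_jm_j\le m$. We give her $x$ and $y$.

2. *Exposed noise* has weight at most $\nu_j$. We give Eve one bit, and the other is uniform and independent of all she holds.
   - In V, the vacuum probability is at least $1-\mu$, so we split off a vacuum component of exactly this probability. Eve cannot distinguish it from the test pulses. It therefore has click weight $(1-\mu)d_j$, with $x$ independent.
   - In C, this class consists of the dark clicks accompanying nonempty pulses. Its weight is at most $\mu d_j$, with $y$ independent.

3. *Private noise* occurs only in C and consists of the dark clicks accompanying empty pulses. Both bits are uniform and independent of each other and of Eve.

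4. *Qubit rounds* are all remaining clicks. They arise from measuring a basis-independent two-qubit state. Their phase error weight equals their error weight in the other basis. Subtracting the known errors of classes 2 and 3 bounds it by $\varepsilon_j$.

In C, the total weight of dark clicks is known because the no-click probability equals $(1-p_{\rm dc})$ times the probability that no photon is detected.

A bilateral Pauli twirl only relabels the bits publicly. We may therefore take the qubit state in each bin to be Bell diagonal, with Eve holding its purification [17]. Let $\lambda_{t0}$ and $\lambda_{t1}$ be its weights for $t=xy$ without and with a phase error, so that $\lambda_{+1}+\lambda_{-1}\le\varepsilon_j$. Eve knows $t$, and her unnormalized state given $x$ is

$$\left(\sqrt{\lambda_{t0}}\,|t,0\rangle+x\sqrt{\lambda_{t1}}\,|t,1\rangle\right)/\sqrt2 . \tag{9}$$

### Iterated parity checks

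A surviving block consists of $b$ independent clicks, conditioned on being all correct or all wrong. Its error probability is $e_b$. Sifting leaves $c/2$ bits per pulse, and step $i$ retains a fraction $[e_{2^i}^2+(1-e_{2^i})^2]/2\ge1/4$ of its input. This gives $Y_b$ and shows $Y_b\ge c/(2b^2)$.

Consider a correct block containing only private noise and qubit rounds. The announced parities leave two equally likely, complementary strings. Eve's two states are pure, with overlap $\Lambda=\prod_i\Lambda_i$. Here $\Lambda_i=1$ for private noise, and $\Lambda_i=(\lambda_{+0}-\lambda_{+1})/(\lambda_{+0}+\lambda_{+1})$ for a qubit round. Her entropy about the block bit is

$$1-h\!\left(\frac{1+\Lambda}2\right)\ge\frac{\Lambda^2}{2\ln2}.$$

Setting $\Lambda_i=0$ for the other two classes makes the lower bound valid for every correct block.

We have $(\lambda_{+0}+\lambda_{+1})\Lambda_i^2\ge\lambda_{+0}+\lambda_{+1}-4\lambda_{+1}$. The weighted sum of $\Lambda_i^2$ over correct clicks is hence at least $p_+-m-\nu/2-4\varepsilon=p_+-L$. Independence of the rounds gives Eq. (2).

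Now let $L\le\theta\sigma$ and $z=(p_-/p_+)^b$. Bernoulli's inequality gives

$$\frac{p_+-L}{p_+}\ge1-\theta\frac{\sigma}{p_+}\ge\max\left\{\left(\frac{p_-}{p_+}\right)^{\theta},\,1-\theta\right\}.$$

Fix $z_0\in(0,1/2]$ such that $h(z)\le z^\theta/6$ for all $z\le z_0$, and $h(z_0)\le(1-\theta)/6$. Take the smallest $b=2^k$ with $z\le z_0$. We use $e_b\le z$ and $2\ln2\,(1+z)<3$.

- If $b=1$, the bracket in Eq. (2) is at least $(1-\theta)/6$, and $Y_1\ge\sigma^2/(2c)$.
- If $b>1$, then $z>z_0^2$ and the bracket is at least $z_0^{2\theta}/6$. Moreover $b\sigma/c\le\ln(1/z)\le2\ln(1/z_0)$, so $Y_b\ge\sigma^2/(8c\ln^2z_0)$.

This proves Result 1.

### Temporal weighting

We use only the bins that contribute to Eq. (5). Let $\rho_{jxy}$ be Eve's unnormalized state for one click, and let $M=\pm1$ be the common announcement. Up to a common factor, her state for an accepted block is $(\omega^{K_AK_B})^{\otimes b}$, with

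$$\omega^{K_AK_B}=\bigoplus_{j,M}\ \sum_{x,y}\tfrac12(1+\alpha_jK_AxM)(1+\gamma_jK_ByM)\,\rho_{jxy}.$$

Its trace is $W_\pm=\sum_j(c_j\pm\alpha_j\gamma_j\sigma_j)$ for $K_AK_B=\pm1$. The block error probability $e$ is therefore at most $(W_-/W_+)^b$. Define

$$Q=\operatorname{Tr}\sqrt{\omega^{++}}\sqrt{\omega^{--}}.$$

*Step 1: $Q>W_-$ suffices.* This is a Chernoff criterion as in Ref. [22], which we need uniformly over attacks. Let $\rho=\omega^{++}/W_+$ have eigenvalues $r_i$, and put $\hat Q=Q/W_+$. Then $\omega^{--}/W_+=U\rho U$, where the Hermitian unitary $U$ flips $M$.

In the eigenbasis of $\rho$, set $P_{ik}=r_i|U_{ik}|^2$ and $P'_{ik}=r_k|U_{ik}|^2$. By the Nussbaum–Szkoła bound [23], the error in discriminating the two equally likely $b$-fold states obeys

$$P_{\rm err}\ge\tfrac14\sum\min\{P^{\otimes b},P'^{\otimes b}\}=\tfrac14\hat Q^b\,\mathbb E\,e^{-|\ell_1+\dots+\ell_b|/2}.$$

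The $\ell_n$ are independent copies of $\ell=\ln(P/P')$ under the distribution $\sqrt{PP'}/\hat Q$. Exchanging $i$ and $k$ shows $\mathbb E\ell=0$. Also $\mathbb E\ell^2\le8\,\mathbb E\cosh(\ell/2)\le8/\hat Q$.

We apply Jensen's inequality, reveal $K_AK_B$ to Eve, and use $H\ge H_{\min}\ge P_{\rm err}$. The key per accepted block is at least

$$\tfrac14(1-e)\,\hat Q^b\exp\!\left(-\sqrt{2b/\hat Q}\right)-h(e).$$

The first term increases with $\hat Q$, and $h(e)=O(b\,(W_-/W_+)^b)$. Any attack-independent lower bound on $Q$ that exceeds $W_-$ thus gives a positive rate for one fixed $b$.

*Step 2: bounding $Q$.* The deficit $W_+-Q$ is additive over bins and classes. We drop the index $j$.

- Private noise contributes nothing.
- Exposed noise contributes $1-\sqrt{1-\gamma^2}=\gamma^2/2+O(\delta^4)$ per unit weight. In scenario C, $\alpha$ replaces $\gamma$.
- Tagged rounds contribute at most $1+\alpha\gamma-\sqrt{(1-\alpha^2)(1-\gamma^2)}=\delta^2/2+O(\delta^4)$ per unit weight.

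For qubit rounds with $xy=t$, put $a=1+t\alpha\gamma$ and $r=\alpha+t\gamma$. By Eq. (9), the deficit is $\frac12\|\sqrt{\Omega_+}-\sqrt{\Omega_-}\|_2^2$, where

$$\Omega_\pm=\begin{pmatrix}a\lambda_{t0}&\pm r\sqrt{\lambda_{t0}\lambda_{t1}}\\ \pm r\sqrt{\lambda_{t0}\lambda_{t1}}&a\lambda_{t1}\end{pmatrix}.$$

A nonzero positive $2\times2$ matrix satisfies $\sqrt\Omega=(\Omega+\sqrt{\det\Omega})/(\operatorname{Tr}\Omega+2\sqrt{\det\Omega})^{1/2}$. The deficit therefore equals

$$\frac{4r^2\lambda_{t0}\lambda_{t1}}{\operatorname{Tr}\Omega_++2\sqrt{\det\Omega_+}}\le\frac{4r^2}{a}\lambda_{t1}\le4\delta^2\lambda_{t1}.$$

For $t=-1$, the last step is $(\alpha-\gamma)^2\le(1-\alpha\gamma)(\alpha+\gamma)^2$, which holds because $\alpha+\gamma\le2$.

Summing all contributions and inserting Eq. (4) gives

$$\begin{aligned}Q-W_-&\ge\sum_j\left[2\alpha_j\gamma_j\sigma_j-\frac{\nu_j\gamma_j^2}2-\left(\frac{m_j}2+4\varepsilon_j\right)\delta^2\right]-O(\delta^4)\\&\ge\frac{\delta^2}2\left[\sum_j\left(\frac{4\sigma_j^2}{4\sigma_j+\nu_j}-8\varepsilon_j\right)-m\right]-O(\delta^4).\end{aligned}$$

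The remainder is uniform over attacks. Under condition (5) the right side is positive for small $\delta$, which proves Result 2.

### Attack on arbitrary postprocessing

We compare Eve with a fictitious observer whose data make Alice and Bob independent. This strategy comes from Ref. [18], and underlies the recent proofs of bound information and bound secrecy [14,15,24].

*Step 1: the attack.* Let $m_j$ be the $j$th term of Eq. (6), so that $m_j\le(1-4q)s_j$. Eve produces the signal clicks in bin $j$ in three ways.

- With weight $m_j$, she splits a two-photon pulse.
- With weight $4qs_j$, she intercepts and resends a single photon in a random BB84 basis.
- For the remaining weight, she forwards single photons undisturbed.

Enough pulses are available, since $\sum_jm_j\le P_2$ and $\mu T\le P_1$. She keeps all other photons and measures them once the bases are announced.

In C, she then knows $x$ in dark clicks of weight $(P_1+P_2-\mu T)d_j=\nu_j'$. In V, whenever she forwards nothing, she imitates a dark count in bin $j$ with probability $d_j$ by sending half of an entangled pair. She then knows $y$ in dark clicks of weight at least $\nu_j'$, and we use exactly this weight. The statistics (1) and the vacuum test are reproduced.

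For matching bases, bin $j$ now contains:

- weight $w=m_j+2qs_j$, in which $x=y$ is known to Eve;
- weight $\sigma_j-w$, in which $x=y$ is unknown to her;
- exposed noise of weight $\nu_j'$;
- further noise, with independent bits.

Let $\Phi$ comprise the public data and Eve's flags for the further noise. If $w=\sigma_j$, we also include in $\Phi$ the positions and values of the known rounds. All rounds of that bin then have independent bits given $\Phi$, as do rounds with different bases or without a click.

Otherwise $\sigma_j>w\ge8\sigma_j^2/\nu_j'$. The unflagged rounds then have the distribution $(1+\beta xy)/4$, with $\beta=\sigma_j/(\sigma_j+\nu_j')<1/9$. A fraction $u\ge8\beta^2/(1-\beta)$ of them are known rounds.

*Step 2: matching moments.* We take $y$ as the exposed bit; in C, exchange $x$ and $y$. For each such round, introduce a uniform bit $J=\pm1$, given which $x$ and $y$ are independent with means $\sqrt2\beta J$ and $J/\sqrt2$. This reproduces their joint distribution, and

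$$\mathbb E[J|x,y]=\frac{y+2\beta x}{\sqrt2\,(1+\beta xy)}.$$

Eve does not hold $J$, but she can compute

$$Z=\begin{cases}\dfrac{1-2\beta}{\sqrt2\,(1-\beta)}\,y&\text{for exposed noise},\\[2mm] \sqrt2\,\beta y/u&\text{for known rounds},\\ 0&\text{otherwise}.\end{cases}$$

For $x=-y$ only exposed noise occurs, so $Z=\mathbb E[J|x,y]$ and $Z^2\le1$. For $x=y$, exposed noise has conditional probability $(1-\beta)/(1+\beta)$, and known rounds have $2u/(1+\beta)$. Hence

$$\mathbb E[Z|x,y]=\frac{(1+2\beta)\,y}{\sqrt2\,(1+\beta)},\qquad \mathbb E[Z^2|x,y]\le\frac{(1-\beta)/2+4\beta^2/u}{1+\beta}\le1 .$$

For every $(x,y)$, therefore, $Z$ has the same mean as $J$ and no larger variance.

*Step 3: no secret bit.* Take any protocol with transcript $\mathcal M$, which includes the decision to accept, and with output bits $K_A,K_B=\pm1$. Given $\Phi$ and the string $\mathbf J$, the data of the two parties are independent. Each public message preserves this, since it depends only on its sender's data and on earlier messages. With $\Gamma(\mathbf J)=\mathbb E[K_A|\mathcal M,\Phi,\mathbf J]$, and all averages conditioned on acceptance, it follows that

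$$\mathbb E(K_A-\Gamma(\mathbf J))^2\le\mathbb E(K_A-K_B)^2=4\Pr[K_A\ne K_B].$$

Write $\Gamma$ as a multilinear polynomial, which Eve evaluates at $\mathbf Z$. Condition on $\Phi$, all raw bits and all local randomness. This fixes $\mathcal M$ and $K_A$, and leaves the $J_i$ independent, and likewise the $Z_i$.

Expand $\Gamma$ around the common means, with coefficients $\Gamma_I$. For either input, its mean is $\Gamma_\emptyset$ and its variance is $\sum_{I\ne\emptyset}\Gamma_I^2\prod_{i\in I}\mathrm{Var}_i$. Replacing $\mathbf J$ by $\mathbf Z$ thus cannot increase the mean squared error.

Eve's guess $\operatorname{sign}\Gamma(\mathbf Z)$ is consequently wrong with probability at most $4\Pr[K_A\ne K_B]$. A bit on which Alice and Bob reliably agree cannot be secret, which proves Result 3.

### Attacks on established methods

Let $n_j=c_j-\sigma_j\ge(1-\mu T)d_j$ be the weight of uncorrelated clicks. Then $\sum_j\sigma_j^2/n_j\le\mu^2T^2/d_{\rm eff}$. In each case below, Eve splits two-photon pulses of total weight at most $\mu^2T^2/(2\kappa d_{\rm eff})$. They are available when $T^2\le\kappa gd_{\rm eff}$.

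We use two published facts.

- The Pauli attack with probabilities $(3/5,1/5,0,1/5)$ for $(I,X,Y,Z)$, purified by Eve, admits no positive key rate from sifted BB84 data [14,15].
- An erasure channel with erasure probability at most $4e(1-e)$ is less noisy than a binary symmetric channel with error $e$. The one-way key rate vanishes if Eve's channel is less noisy than that of the legitimate receiver [25].

**(a)** Eve splits weight $m_j=[\sigma_j-3n_j/2]_+\le\sigma_j^2/(6n_j)$. She sends single photons of weight $\frac53(\sigma_j-m_j)$ through the Pauli attack, which is possible because $\frac53\mu T\le P_1$. This supplies the remaining correlation and uses noise weight $\frac23(\sigma_j-m_j)\le n_j$. She fills up with random clicks. Split and random rounds could be generated by public discussion and local randomness, so the first fact applies.

**(b)** Within the window, Eve splits weight $[\sigma-n/2]_+\le\sigma^2/(2n)$, and $\sigma^2/n\le\sum_j\sigma_j^2/n_j$ by the Cauchy–Schwarz inequality. The undisturbed weight is $\zeta n/2$ with $\zeta\le1$. She generates all noise with entangled pairs, and so knows $y$ in those rounds.

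A surviving block with a split round is known to her. So is a block that mixes noise and undisturbed rounds, since the former reveal Bob's bit and the latter guarantee that it is correct. Her erasure probability is therefore at most $(\zeta^b+2)e_b$. For $b\ge2$ we have $e_b\le1/[1+(1+\zeta)^2]$, which gives

$$4(1-e_b)-2\ge\frac{2(\zeta^2+2\zeta)}{\zeta^2+2\zeta+2}\ge\zeta^2\ge\zeta^b .$$

The second fact applies.

**(c)** Eve splits weight $m_j=\sigma_j^2/c_j$. She learns both bits in a fraction $(\sigma_j/c_j)^2=1-4e(1-e)$ of the clicks, where $e$ is the QBER of bin $j$. The second fact applies in every bin and in both directions. This completes the proof of Result 4.

### Rate-loss dependence and cutoffs

*Equation (3).* Use the full period as the window. Set $\eta=(1-6q)/4$ and $\mu=\min\{\mu_0,2\eta T/g\}$. Then $p_{\rm m}\le\eta s$, and $\nu/2\le\eta s$ in the stated range of $T$. Hence $L\le\theta\sigma$ with $\theta=(1+2q)/(2-4q)<1$, and Result 1 gives the lower bound.

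Conversely, Result 3 excludes $\mu\ge2T/g$. For smaller $\mu$, the key rate is at most the mutual information [10], which is at most $\sum_j\sigma_j^2/(2c_j)$. This gives the upper bound.

*Equation (7).* Divide Eq. (5) by $\mu$ and let $\mu\to0$. The right side vanishes, and term $j$ is positive if $(1-2q)(1-10q)F_jT>2qd_j$.

Conversely, for $\mu<2T/g$ we have $\nu_j'\ge(1-2T)\mu d_j$. Every term of Eq. (6) then vanishes if $4T\le(1-2T)qd_*$.

*Equation (8).* Keep the shapes fixed, and take $T^2=\kappa gd_{\rm eff}$ and $\mu=p_{\rm dc}^{3/4}$. Then $\sigma_j/\nu_j\to0$ and $\varepsilon_j/\mu^2\to0$. The left side of Eq. (5) becomes $4\kappa g\mu^2(1+o(1))$, which exceeds $p_{\rm m}$ for $\kappa>1/8$.

Conversely, only $\mu<2T/g\to0$ is relevant. The left side of Eq. (6) is then at most $8\kappa g\mu^2(1+o(1))$, which is below $p_{\rm m}$ for $\kappa<1/16$.

### Evaluation for the testbed

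The parameters give $d_*=1.77\times10^{-7}$ and $\sqrt{gd_{\rm eff}}=1.69\times10^{-4}$. The upper limits without decoy states follow from Result 4, Eq. (7) and the converse part of Eq. (8), which holds for every $q$ considered.

In scenario V at 41.0 dB with $\mu=1.5\times10^{-4}$, the two sides of Eq. (5) are $1.05\times10^{-9}$ and $1.00\times10^{-9}$.

In scenario C, Result 1 applies for small $\mu$ whenever $T>d_*/[2(1-6q)]$, which gives 70.3 dB. Equation (7) gives 87.4 dB. The rate quoted at 40 dB uses $\mu=3\times10^{-4}$ and $b=16$, for which $Y_b=5.2\times10^{-10}$ and the bracket in Eq. (2) equals 0.16.

The one-way decoy formulas subtract at least $s\,h(q)$ for privacy amplification from a mutual information of at most $\sigma^2/c$. They therefore give no key for $s\le h(q)\,d$, which corresponds to the limit of 57.5 dB at $\mu=\mu_0$.

## Data availability

No experiments or simulations were performed. All numbers follow from the formulas above and the parameters published in Ref. [3].
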